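\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\FS}{\mathsf{S}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Pic}{\operatorname{\mathsf{Pic}}}
\newcommand{\ad}{\operatorname{\mathsf{ad}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

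\title[The semiorthogonal decomposition of $V_{12}$]
{A short proof of the semiorthogonal decomposition of $V_{12}$ threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a $V_{12}$ threefold, that is, a smooth complex Fano threefold
with $\Pic X=\ZZ\cdot K_X$ and $(-K_X)^3=12$. By Mukai's theorem $X$ is a
linear section of the spinor tenfold. So it carries a tautological bundle
$\CU_+$ of rank~$5$, and it determines a curve $C^\vee$ of genus~$7$, the
orthogonal section of the dual tenfold. Kuznetsov \cite{K1} proved that an
explicit rank~$2$ bundle $\CE$ on $X\times C^\vee$ gives an equivalence
$$
\Phi:\D^b(C^\vee)\to\CA_X:={}^\perp\langle\CU_+,\CO_X\rangle\subset\D^b(X),
$$
so that $\D^b(X)=\langle\CU_+,\CO_X,\D^b(C^\vee)\rangle$. The purpose of this
note is to give a short proof of this theorem, for every $X$ and for the same
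functor~$\Phi$.

We know of two earlier proofs. In \cite{K1} full faithfulness is deduced from
the work of Iliev and Markushevich \cite{IM} on moduli of stable bundles on
$X$ and on its $K3$ sections. Essential surjectivity is obtained there by
constructing an equivalence for each smooth $K3$ section and glueing its
kernel with $\CE$. The second proof \cite{K2} goes through homological
projective duality. It gives much more, but it needs the universal families of
linear sections, several inductions on their codimension, and a base change
theorem for semiorthogonal decompositions. The argument below uses no moduli
spaces, no $K3$ surfaces and no families of linear sections.

It rests on two exact sequences on $X$, one for each point $y\in C^\vee$ and
one for each point $x\in X$:
$$
0\to E_y(-1)\to\CO_X^{\oplus5}\to\CU_+^*\to E_y\to0,
$$
$$
0\to M_x\to\CU_+(1)^{\oplus5}\to\CO_X(1)\to\CO_x\to0.
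$$
Here $E_y=\Phi(\CO_y)$, and $M_x$ is defined as the kernel. Both lie in
$\CA_X$. The first sequence turns Serre duality on the threefold into a
duality of the kind one has on a curve:
$$
\Ext^p(F,E_y)\cong\Ext^{1-p}(E_y,F)^*\qquad\text{for all $F\in\CA_X$.}
$$
This reduces full faithfulness of $\Phi$ to an easy computation of
$\Hom(E_y,E_{y'})$. It also shows that the image of $\Phi$ splits off from
$\CA_X$ as a direct summand. The second sequence shows that $M_x$ has only
scalar endomorphisms, so $M_x$ cannot be split, and it follows that $M_x$ lies
in the image of~$\Phi$. Thus any object of the complementary summand is
orthogonal to all $M_x$, hence to all $\CO_x$, hence is zero.

Several ingredients come from earlier work. The bundle $\CE$, the first
sequence, and the statements of lemmas~\ref{exc} and~\ref{inA} are from
\cite{K1}. Our lemma~\ref{res} is a variant of the extension of $E_y$ to a
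fourfold used there. Lemmas~\ref{det} and~\ref{smooth} are well known, see
\cite{Mu2,IM}. All these statements are proved below. The idea of combining
Serre duality with indecomposability to obtain an equivalence is due to
Bridgeland \cite{Br} and Bridgeland, King and Reid \cite{BKR}. Connectedness
of categories such as $\CA_X$ has been established by means of Hochschild
cohomology, see \cite{K3} and \cite[Corollary~2.11]{BP}; the sheaves $M_x$
serve as an elementary substitute. Up to a twist they appear in
\cite[\S5]{JLZ}, and the complex defining them appears in \cite[\S2]{BF}.
Both papers take the theorem as known. What is new here, as far as we know, is
the derivation of both halves of the theorem from the two sequences.

Apart from textbook facts we quote three results: Mukai's theorem, which is
needed to define $\CU_+$ and $C^\vee$, Bott's vanishing theorem, and the full
faithfulness criterion of Bondal and Orlov.

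Section~2 contains the linear algebra of the spinor tenfold. In section~3 we
define $\CE$ and resolve the bundles $E_y$. In section~4 we compute the
$\Ext$ groups involving $E_y$ and $M_x$, and in section~5 we deduce the
theorem.

\section{Preliminaries}

Let $V=\C^{10}$ be endowed with a nondegenerate symmetric form $Q$, by which
we identify $V$ with $V^*$. The $5$-dimensional isotropic subspaces of $V$
form two connected families $\Sigma_+,\Sigma_-\subset\Gr(5,V)$. We write
$U_z\subset V$ for the subspace corresponding to $z\in\Sigma_\pm$. The
tautological bundles fit into exact sequences
\begin{equation}\label{taut}
0\to\CU_\pm\to V\otimes\CO\to\CU_\pm^*\to0.
\end{equation}
We use the following classical facts, see e.g.\ \cite{Mu2}. The half-spinor
representations $\FS^+$ and $\FS^-$ of $\Spin(V)$ have dimension $16$ and are
dual to each other. Each $\Sigma_\pm$ is equivariantly embedded into
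$\PP(\FS^\pm)$ as a smooth tenfold of degree~$12$ not contained in a
hyperplane, with $\omega_{\Sigma_\pm}\cong\CO(-8)$ and
$\det\CU_\pm^*\cong\CO(2)$. For $x\in\Sigma_+$ and $y\in\Sigma_-$ the
dimension of $U_x\cap U_y$ is $0$, $2$ or $4$, and the pairs with
$U_x\cap U_y=0$ form a dense orbit of $\Spin(V)$. Every $4$-dimensional
isotropic subspace lies in exactly one member of each family.

\begin{theorem}[\cite{Mu1}, see also \cite{BKM}]
Every $V_{12}$ threefold is isomorphic to a transversal intersection
$X=\Sigma_+\cap\PP(A)$, where $A\subset\FS^+$ and $\dim A=9$.
\end{theorem}

Fix such a presentation of $X$, and note that $\omega_X\cong\CO_X(-1)$. Put
$$
B=A^\perp\subset\FS^-,\qquad C^\vee=\Sigma_-\cap\PP(B),
$$
so that $\dim B=7$. On $\Sigma_+\times\Sigma_-$ let $s$ be the section of
$\CO(1,1)$ given by the pairing of $\FS^+$ with $\FS^-$, and let $\xi$ be the
composition
$$
\xi:\CU_-\to V\otimes\CO\to\CU_+^*.
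$$
The kernel of $\xi$ at a point $(x,y)$ is $U_x\cap U_y$. For
$z\in\PP(\FS^\pm)$ we denote by $z^\perp$ the corresponding hyperplane in
$\PP(\FS^\mp)$.

\begin{lemma}\label{det}
Up to a nonzero scalar, $\det\xi=s^2$. Consequently:

\noindent$(i)$ $s(x,y)=0$ if and only if $\dim(U_x\cap U_y)\ge2$;

\noindent$(ii)$ if $\dim(U_x\cap U_y)=4$, then $y^\perp$ is tangent to
$\Sigma_+$ at $x$, and $x^\perp$ is tangent to $\Sigma_-$ at $y$.
\end{lemma}
\begin{proof}
Both $\det\xi$ and $s^2$ are nonzero $\Spin(V)$-invariant sections of
$\CO(2,2)$. Their ratio is constant because there is a dense orbit. This
gives~$(i)$. At a point where $\xi$ has corank $4$ its determinant vanishes to
order at least $4$, so $s$ vanishes to order at least $2$. This gives~$(ii)$.
\end{proof}

\begin{lemma}\label{smooth}
For all $x\in X$ and $y\in C^\vee$ we have $\dim(U_x\cap U_y)=2$. The scheme
$C^\vee$ is a smooth connected curve of genus~$7$.
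\end{lemma}
\begin{proof}
Fix $y\in C^\vee$. The hyperplane $y^\perp$ contains $\PP(A)$, so by
transversality it is not tangent to $\Sigma_+$ at any point of $X$. The first
claim now follows from lemma~\ref{det}.

The points $a\in\PP(\FS^+)$ such that $a^\perp$ is tangent to $\Sigma_-$ at
$y$ form a linear space $\Pi$ of dimension $15-10-1=4$. By
lemma~\ref{det}$(ii)$ it contains the closed set
$\{x\in\Sigma_+ : \dim(U_x\cap U_y)=4\}$. This set is parametrized by the
hyperplanes in $U_y$, so it has dimension $4$ and coincides with $\Pi$. By the
first claim $\Pi\cap\PP(A)=\emptyset$, which means that $\PP(B)$ is
transversal to $\Sigma_-$ at $y$. Thus $C^\vee$ is a smooth complete
intersection of nine hyperplane sections of $\Sigma_-$, hence a connected
curve. By adjunction its canonical bundle is $\CO(1)$, of degree~$12$.
\end{proof}

\section{The bundle on $X\times C^\vee$}

By lemma~\ref{smooth} the restriction of $\xi$ to $X\times C^\vee$ has constant
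rank~$3$. Its cokernel is therefore a vector bundle $\CE$ of rank~$2$. This is
the bundle denoted by $\CE_1$ in \cite{K1}. For $y\in C^\vee$ we put
$E_y=\CE|_{X\times\{y\}}$. Restrictions of $\CU_\pm$ are denoted by the same
letters.

\begin{lemma}\label{four}
For each $y\in C^\vee$ there is an exact sequence on $X$
\begin{equation}\label{seqE}
0\to E_y(-1)\to U_y\otimes\CO_X\xrightarrow{\ \xi\ }\CU_+^*
\xrightarrow{\ \pi_y\ }E_y\to0.
\end{equation}
\end{lemma}
\begin{proof}
The bundle $E_y^*$ is the kernel of the transposed map
$\xi^*:\CU_+\to U_y^*\otimes\CO_X$. The kernels of $\xi^*$ and of $\xi$ are the
same subbundle of $V\otimes\CO_X$, the one with fibers $U_x\cap U_y$. This
gives the sequence with $E_y^*$ as its first term. Taking determinants we get
$(\det E_y)^{\otimes2}\cong\CO_X(2)$. As $\Pic X=\ZZ$, we have
$\det E_y\cong\CO_X(1)$, and so $E_y^*\cong E_y(-1)$.
\end{proof}

To compute cohomology we resolve $E_y$ on $\Sigma_+$. Let $\xi_y$ be the
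restriction of $\xi$ to $\Sigma_+\times\{y\}$, and let $\CF_y$ be its cokernel.

\begin{lemma}\label{res}
For each $y\in C^\vee$ there are exact sequences on $\Sigma_+$
$$
0\to U_y\otimes\CO_{\Sigma_+}\xrightarrow{\ \xi_y\ }\CU_+^*\to\CF_y\to0,
$$
$$
0\to\CF_y(-6)\to\CF_y(-5)^{\oplus6}\to\dots\to\CF_y(-1)^{\oplus6}\to\CF_y
\to E_y\to0.
$$
\end{lemma}
\begin{proof}
Choose a basis $t_0,\dots,t_6$ of $B$ with $t_0$ representing $y$. The $t_i$
are sections of $\CO_{\Sigma_+}(1)$ which cut out $X$. By lemma~\ref{det} the
determinant of $\xi_y$ is a nonzero multiple of $t_0^2$. So $\xi_y$ is
injective, and $\CF_y$ vanishes where $t_0\ne0$.

For the second sequence we tensor $\CF_y$ with the Koszul complex of
$t_1,\dots,t_6$. At a point outside $X$ some $t_i$ is invertible, so either
$\CF_y$ is zero or the Koszul complex is contractible.

Let now $x\in X$ and $R=\CO_{\Sigma_+,x}$. Then $t_0,\dots,t_6$ is a part of a
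regular system of parameters of $R$. Since $\xi_y$ has rank $3$ at $x$, in
suitable bases over $R$ it is the direct sum of the identity matrix of size $3$
and a $2\times2$ matrix $N$. Along the smooth divisor $t_0=0$ the rank of
$\xi_y$ is at most $3$ by lemma~\ref{det}$(i)$, hence $N=t_0N'$. Comparing
determinants we see that $N'$ is invertible. Thus the stalk of $\CF_y$ at $x$
is $(R/t_0)^{\oplus2}$. The sequence $t_1,\dots,t_6$ is regular on this
module, so our complex is a resolution of $\CF_y|_X=E_y$.
\end{proof}

\section{Cohomological computations}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_5)$ be integers, and let
$\mathbb{S}^\lambda\CU_+^*$ be the corresponding Schur functor of $\CU_+^*$.
The homogeneous bundle $\mathbb{S}^\lambda\CU_+^*(-k)$ on $\Sigma_+$ has weight
$\mu=\lambda-\frac k2(1,1,1,1,1)$. Bott's theorem \cite{Bo} says that it has
no cohomology if $\mu+\rho$ is orthogonal to a root of $D_5$, where
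$\rho=(4,3,2,1,0)$. Using the roots $e_i+e_j$, we see that
$\mathbb{S}^\lambda\CU_+^*(-k)$ is acyclic whenever $k$ is the sum of two
distinct entries of $\lambda+\rho$. Writing
$\CU_+^*\otimes\CU_+=\CO\oplus\ad\CU_+$ we get the following table.
$$
\begin{array}{c|c|c}
\mathbb{S}^\lambda\CU_+^* & \lambda+\rho & \text{the twist by $\CO(-k)$ is acyclic for}\\
\hline
\CO & (4,3,2,1,0) & 1\le k\le7\\
\CU_+ & (4,3,2,1,-1) & 0\le k\le7\\
\ad\CU_+ & (5,3,2,1,-1) & 0\le k\le8
\end{array}
$$
Together with (\ref{taut}) it gives
\begin{equation}\label{bott}
\Ext^\bullet_{\Sigma_+}(G,G'(-k))=0
\qquad\text{for $G,G'\in\{\CO,\CU_+,\CU_+^*\}$ and $1\le k\le7$.}
\end{equation}
From now on $H^\bullet$ and $\Ext^\bullet$ are taken on $X$ unless indicated
otherwise.

\begin{lemma}\label{exc}
We have $H^\bullet(\CO_X)=\Ext^\bullet(\CU_+,\CU_+)=\C$, $H^\bullet(\CU_+)=0$
and $H^\bullet(\CU_+^*)=V$, all in degree $0$. In particular, the pair
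$(\CU_+,\CO_X)$ is exceptional.
\end{lemma}
\begin{proof}
The Koszul resolution of $\CO_X$ on $\Sigma_+$ consists of $\CO$ and of sums of
copies of $\CO(-k)$ with $1\le k\le7$. By (\ref{bott}) the first three groups
are the same as on $\Sigma_+$, where they are given by
$H^\bullet(\Sigma_+,\CO)=\C$ and by the case $k=0$ of the table. The last one
follows from (\ref{taut}).
\end{proof}

Hence $\D^b(X)=\langle\CU_+,\CO_X,\CA_X\rangle$, where
$\CA_X={}^\perp\langle\CU_+,\CO_X\rangle$. By Serre duality
\begin{equation}\label{A}
F\in\CA_X\ \Longleftrightarrow\ \Ext^\bullet(F,G)=0
\ \Longleftrightarrow\ \Ext^\bullet(G(1),F)=0,
\end{equation}
where $G$ runs over $\CU_+$ and $\CO_X$. By (\ref{taut}) both vanishings then
hold for $G=\CU_+^*$ as well.

\begin{lemma}\label{inA}
For each $y\in C^\vee$ we have $E_y\in\CA_X$.
\end{lemma}
\begin{proof}
By lemma~\ref{res} the sheaf $E_y(-1)$ lies in the triangulated subcategory of
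$\D^b(\Sigma_+)$ generated by $\CO(-k)$ and $\CU_+^*(-k)$ with $1\le k\le7$. So
for $G=\CU_+$ and $G=\CO$ we have
$\Ext^\bullet(G(1),E_y)=\Ext^\bullet_{\Sigma_+}(G,E_y(-1))=0$ by (\ref{bott}).
\end{proof}

\begin{proposition}\label{dual}
For all $F\in\CA_X$, $y\in C^\vee$ and $p\in\ZZ$ we have
$$
\Ext^p(F,E_y)\cong\Ext^{1-p}(E_y,F)^*.
$$
\end{proposition}
\begin{proof}
The functor $\Ext^\bullet(F,-)$ vanishes on the two middle terms of
(\ref{seqE}). Therefore $\Ext^p(F,E_y)\cong\Ext^{p+2}(F,E_y(-1))$, and the
latter space is Serre dual to $\Ext^{1-p}(E_y,F)$.
\end{proof}

\begin{corollary}\label{ext}
For $y,y'\in C^\vee$ we have
$$
\Ext^p(E_y,E_{y'})=
\begin{cases}
\C, & \text{if $y=y'$ and $p\in\{0,1\}$,}\\
0, & \text{in all other cases.}
\end{cases}
$$
\end{corollary}
\begin{proof}
Sheaves have no negative $\Ext$ groups, so by lemma~\ref{inA} and
proposition~\ref{dual} it is enough to treat $p=0$.

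By lemmas~\ref{exc} and~\ref{inA} the functor $\Ext^\bullet(\CU_+^*,-)$
vanishes on the first two terms of the sequence (\ref{seqE}) for $y'$. Since
$\CU_+^*$ is exceptional, $\Hom(\CU_+^*,E_{y'})$ is spanned by $\pi_{y'}$. The
map $f\mapsto f\circ\pi_y$ embeds $\Hom(E_y,E_{y'})$ into this line. This
settles the case $y=y'$, and shows that a nonzero $f$ can exist only if
$\Ker\pi_y\subset\Ker\pi_{y'}$. But $H^\bullet(E_y(-1))=0$ by lemma~\ref{inA},
so (\ref{seqE}) gives
$$
H^0(\Ker\pi_y)=U_y\subset V=H^0(\CU_+^*),
$$
and likewise for $y'$. Hence $f\ne0$ implies $U_y\subset U_{y'}$, that is,
$y=y'$.
\end{proof}

We turn to the second sequence. For $x\in X$ the form $Q$ gives a map
$U_x\otimes\CU_+\to\CO_X$. Its image is the ideal of the zero scheme of
$\CU_+\to(V/U_x)\otimes\CO_X$. Already on $\Gr(5,V)$ this zero scheme is the
reduced point $x$, so the image is the ideal sheaf $I_x$. We define a sheaf
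$M_x$ by the exact sequence
\begin{equation}\label{seqM}
0\to M_x\to U_x\otimes\CU_+(1)\to\CO_X(1)\to\CO_x\to0.
\end{equation}

\begin{proposition}\label{point}
For each $x\in X$ we have:

\noindent$(i)$ $M_x\in\CA_X$;

\noindent$(ii)$ $\Ext^p(M_x,F)\cong\Ext^{p+2}(\CO_x,F)$ for all $F\in\CA_X$ and
$p\in\ZZ$;

\noindent$(iii)$ $\Hom(M_x,M_x)=\C$.
\end{proposition}
\begin{proof}
$(i)$ Apply $\Ext^\bullet(\CO_X(1),-)$ and $\Ext^\bullet(\CU_+(1),-)$ to the
last three terms of (\ref{seqM}). By lemma~\ref{exc} only $\Hom$ groups occur,
and they form the sequences
$$
0\to0\to\C\to\C\to0\qquad\text{and}\qquad 0\to U_x\to V\to U_x^*\to0.
$$
Both are exact, so both functors vanish on $M_x$, and (\ref{A}) applies.

$(ii)$ By (\ref{A}) the functor $\Ext^\bullet(-,F)$ vanishes on the two middle
terms of (\ref{seqM}).

$(iii)$ By $(i)$ and $(ii)$ we have $\Hom(M_x,M_x)\cong\Ext^2(\CO_x,M_x)$. As
$X$ is a smooth threefold, $\Ext^p(\CO_x,P)=0$ for every vector bundle $P$ and
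every $p\le2$. Therefore (\ref{seqM}) gives
$\Ext^2(\CO_x,M_x)\cong\Ext^1(\CO_x,I_x(1))\cong\Hom(\CO_x,\CO_x)=\C$.
\end{proof}

\section{Derived categories}

Let $p_X$ and $p_C$ be the projections of $X\times C^\vee$ to its factors, and
define
$$
\Phi:\D^b(C^\vee)\to\D^b(X),\qquad\Phi(-)=Rp_{X*}(p_C^*(-)\otimes\CE).
$$
Then $\Phi(\CO_y)=E_y$. Like any kernel functor between smooth projective
varieties, $\Phi$ has a left adjoint $\Phi^*$ and a right adjoint $\Phi^!$. On
a smooth projective variety the sheaves of points form a spanning class
\cite{Br}: an object orthogonal to all their shifts, on either side, is zero.
By adjunction we get
\begin{equation}\label{span}
\begin{aligned}
\Phi^!(F)=0\ &\Longleftrightarrow\ \Ext^\bullet(E_y,F)=0\text{ for all $y\in C^\vee$},\\
\Phi^*(F)=0\ &\Longleftrightarrow\ \Ext^\bullet(F,E_y)=0\text{ for all $y\in C^\vee$}.
\end{aligned}
\end{equation}

\begin{theorem}\label{ff}
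The functor $\Phi$ embeds $\D^b(C^\vee)$ fully faithfully into $\CA_X$.
\end{theorem}
\begin{proof}
The criterion of Bondal and Orlov \cite[Theorem~1.1]{BO} states that a kernel
functor $\Phi:\D^b(Y)\to\D^b(X)$ between smooth projective varieties is fully
faithful if $\Hom(\Phi(\CO_y),\Phi(\CO_y))=\C$ for all $y\in Y$, and
$\Ext^p(\Phi(\CO_y),\Phi(\CO_{y'}))=0$ whenever $y\ne y'$ or
$p\notin[0,\dim Y]$. For $Y=C^\vee$ this is corollary~\ref{ext}. Further,
lemma~\ref{inA} and (\ref{span}) give $\Phi^!(\CU_+)=\Phi^!(\CO_X)=0$, so the
image of $\Phi$ lies in $\CA_X$.
\end{proof}

\begin{theorem}\label{main}
For every $V_{12}$ threefold $X$ the functor $\Phi:\D^b(C^\vee)\to\CA_X$ is an
equivalence. Thus there is a semiorthogonal decomposition
$$
\D^b(X)=\big\langle\CU_+,\CO_X,\Phi(\D^b(C^\vee))\big\rangle.
$$
\end{theorem}
\begin{proof}
Let $\CB\subset\CA_X$ be the subcategory of objects annihilated by $\Phi^!$. By
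theorem~\ref{ff} each $F\in\CA_X$ fits into a distinguished triangle
$$
\Phi\Phi^!(F)\to F\to F'\to\Phi\Phi^!(F)[1],\qquad F'\in\CB,
$$
so we have to show that $\CB=0$. By proposition~\ref{dual} and (\ref{span})
the objects of $\CB$ are also annihilated by $\Phi^*$. Hence the last arrow of
the triangle is zero, and
$$
F\cong\Phi\Phi^!(F)\oplus F'.
$$
Take $F=M_x$. By proposition~\ref{point}$(iii)$ one of the two summands
vanishes. For any $y\in C^\vee$ proposition~\ref{point}$(ii)$ gives
$$
\Ext^1(M_x,E_y)\cong\Ext^3(\CO_x,E_y)\cong\C^2,
$$
so $\Phi^*(M_x)\ne0$ and $M_x\notin\CB$. Therefore $M_x\cong\Phi\Phi^!(M_x)$
lies in the image of $\Phi$.

Now let $F\in\CB$. Then $F$ is right orthogonal to the image of $\Phi$, and
using proposition~\ref{point}$(ii)$ once more we obtain
$$
\Ext^{p+2}(\CO_x,F)\cong\Ext^p(M_x,F)=0
$$
for all $x\in X$ and $p\in\ZZ$. Hence $F=0$.
\end{proof}

\begin{remark}
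The object of $\D^b(C^\vee)$ corresponding to $M_x$ is easy to identify. Put
$\CE_x=\CE|_{\{x\}\times C^\vee}$. The functor $\Phi^*$ annihilates the middle
terms of (\ref{seqM}) and sends $\CO_x$ to $\CE_x^*[3]$, so
$M_x\cong\Phi(\CE_x^*)[1]$. The ranks of the two sides are $5\cdot5-1$ by
(\ref{seqM}) and $4\cdot(7-1)$ by Riemann--Roch on $C^\vee$, and both
equal~$24$.
\end{remark}

\end{document}
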